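\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\gln}{\mathfrak{gl}_N}
\newcommand{\g}{\mathfrak g}
\newcommand{\la}{\lambda}
\newcommand{\ox}{\otimes}
\newcommand{\Vox}{V_1\ox\dots\ox V_n}

\begin{document}

\title[Compatibility of Dynamical and qKZ Equations]
{A Short Proof of the Compatibility of\\[3pt]
Dynamical and Rational qKZ Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Tarasov and Varchenko that the $\gln$
rational qKZ difference operators commute with the dynamical differential
operators. Each qKZ operator is built from isomorphisms of Yangian modules and
one twisted flip of two tensor factors. The isomorphisms intertwine the
dynamical operators by definition, and the twisted flip does so by one formula
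for the coproduct. No calculation with $R$-matrices is required.
\end{abstract}

\maketitle

\section{Introduction}

Let $U(z;\la)$ be a function of $z=(z_1,\dots,z_n)$ and
$\la=(\la_1,\dots,\la_N)$ taking values in a tensor product $\Vox$ of
$\gln$-modules. The rational quantized Knizhnik--Zamolodchikov (qKZ) equations
of Frenkel and Reshetikhin \cite{FR} prescribe how $U$ changes when one of the
variables $z_m$ is shifted by a fixed step $p$:
\begin{equation}\label{qKZ}
U(z_1,\dots,z_m+p,\dots,z_n;\la)=K_m(z;\la)\,U(z;\la),\qquad m=1,\dots,n.
\end{equation}
The dynamical equations of Tarasov and Varchenko \cite{TV1} prescribe how $U$
depends on $\la$:
\begin{equation}\label{dyn}
\Bigl(p\,\la_a\frac{\partial}{\partial\la_a}+L_a(z;\la)\Bigr)U(z;\la)=0,
\qquad a=1,\dots,N.
\end{equation}
The main theorem of \cite{TV2} says that the two systems are compatible. In
this note we deduce that theorem from a factorization $K_m=B^{-1}CA$, in which
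$A$ and $B$ are isomorphisms of modules over the Yangian $Y(\gln)$, and $C$ is
a permutation of two tensor factors twisted by a diagonal operator. Only $C$
has to be examined, and it contains no $R$-matrix.

The proof in \cite{TV2} uses the commutativity of the qKZ operators
$Z_1,\dots,Z_n$ to pass to the products $Z_1\cdots Z_i$, and then carries $L_a$
through the $R$-matrices one at a time. It is written out for $i=1$, up to a
final transformation left to the reader. Toledano Laredo \cite{TL} proved the
analogous theorem for every simple Lie algebra. He works with a Yangian-valued
connection, also passes to the products $Z_1\cdots Z_i$, and reduces the
calculation to $n=2$ by the cabling identities for the $R$-matrix. A geometric
version of the theorem, for Nakajima varieties, is due to Maulik and Okounkov
\cite{MO}. Takeyama \cite{Ta} proved a boundary version for vector
representations. He treats each qKZ operator separately, splits $L_a$ into
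one-site and two-site terms, and computes how the $R$-matrices and
$K$-matrices conjugate them.

The arguments of \cite{TL} and \cite{Ta} are the closest to the one below, and
its ingredients are known. The operator $L_a$ is regarded as an element of the
Yangian in \cite[Appendix~B]{MTV} and \cite{TL}; see also \cite{GRTV}. Formula
\eqref{coproduct} is a Yangian form of the splitting used in \cite{Ta}, and the
symmetry of its last term underlies the final step in \cite{TV2} and the
two-factor calculations in \cite{TL}, \cite{MO}. The description of a qKZ
operator by exchanges of neighbouring factors and one rotation is standard; see
\cite{FR}, \cite{Ch}. What we add is the observation that the theorem reduces
to Lemma~\ref{flip}, a statement about the twisted flip alone, in which one
factor is an arbitrary Yangian module. This treats all $m$ at once. It makes no
use of the commutativity of the qKZ operators, the Yang--Baxter equation, the
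cabling identities, or explicit commutation relations for the $R$-matrix.

Sections \ref{s:yangian} and \ref{s:operators} recall the definitions, in the
conventions of \cite{TV2}. The whole proof is in Section~\ref{s:proof}.

\section{The qKZ and dynamical operators}

\subsection{The Yangian and the $R$-matrix}\label{s:yangian}

The Yangian $Y(\gln)$ is the Hopf algebra generated by the coefficients of the
series $T_{a,b}(u)=\delta_{a,b}+\sum_{s\ge1}T_{a,b}^{(s)}u^{-s}$,
$1\le a,b\le N$, with relations and coproduct
\begin{gather*}
(u-v)\,[T_{a,b}(u),T_{c,d}(v)]
=T_{c,b}(v)\,T_{a,d}(u)-T_{c,b}(u)\,T_{a,d}(v),\\
\Delta\bigl(T_{a,b}(u)\bigr)=\sum_{c=1}^N T_{c,b}(u)\ox T_{a,c}(u).
\end{gather*}
The elements $e_{a,b}=T_{b,a}^{(1)}$ are identified with the matrix units of
$\gln$. Set $t_a=T_{a,a}^{(2)}$. The coefficients of $u^{-1}$ and $u^{-2}$ in
the coproduct give
\begin{equation}\label{Delta}
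\Delta(e_{a,b})=e_{a,b}\ox1+1\ox e_{a,b},\qquad
\Delta(t_a)=t_a\ox1+1\ox t_a+\sum_{b=1}^N e_{a,b}\ox e_{b,a}.
\end{equation}
Given a $\gln$-module $V$ and $x\in\mathbb C$, the evaluation module $V(x)$ is
the space $V$ on which $T_{a,b}(u)$ acts as $\delta_{a,b}+e_{b,a}/(u-x)$. Thus
the action of $\gln$ on $V(x)$ is the given one, and
\begin{equation}\label{eval}
t_a\ \text{ acts on $V(x)$ as }\ x\,e_{a,a}.
\end{equation}

For Verma modules $V_1,V_2$, the rational $R$-matrix $R_{V_1,V_2}(x)$ is the
operator on $V_1\ox V_2$ defined by two conditions. It fixes the product of the
highest weight vectors, and for generic $x,y$ the map
\begin{equation}\label{R}
P\,R_{V_1,V_2}(x-y)\colon\ V_1(x)\ox V_2(y)\longrightarrow V_2(y)\ox V_1(x)
\end{equation}
is an isomorphism of $Y(\gln)$-modules, $P$ being the flip of the factors. On
each weight subspace, $R_{V_1,V_2}(x)$ is rational in $x$. This definition is
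all that we use about the $R$-matrix.

\subsection{The difference and differential operators}\label{s:operators}

Fix Verma modules $V_1,\dots,V_n$ and a complex number $p\ne0$. The variables
$\la_1,\dots,\la_N$ are nonzero and distinct, and local branches of their
logarithms are chosen. Write $\partial_a=\la_a\,\partial/\partial\la_a$. On a
module with a weight decomposition, the operator
$\Lambda=\prod_{c=1}^N\la_c^{e_{c,c}}$ satisfies
\begin{equation}\label{Lambda}
\Lambda\,e_{a,b}=\frac{\la_a}{\la_b}\,e_{a,b}\,\Lambda,\qquad
[\partial_a,\Lambda]=e_{a,a}\,\Lambda.
\end{equation}

For operators on $\Vox$, superscripts indicate the tensor factors acted on. We
abbreviate $R^{(i,j)}=R^{(i,j)}_{V_i,V_j}$ and
$e_{a,b}=\sum_i e_{a,b}^{(i)}$. The coefficients of equations \eqref{qKZ} and
\eqref{dyn} are
\begin{align}
K_m(z;\la)={}&\bigl(R^{(1,m)}(z_1-z_m-p)\cdots
R^{(m-1,m)}(z_{m-1}-z_m-p)\bigr)^{-1}\label{K}\\
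&\times\Lambda^{(m)}\,R^{(m,n)}(z_m-z_n)\cdots R^{(m,m+1)}(z_m-z_{m+1}),
\notag\\[6pt]
L_a(z;\la)={}&\frac{e_{a,a}^2}{2}-\sum_{i=1}^n z_i\,e_{a,a}^{(i)}
-\sum_{b=1}^N\sum_{i<j}e_{a,b}^{(i)}\,e_{b,a}^{(j)}
-\sum_{b\ne a}\frac{\la_b}{\la_a-\la_b}\,(e_{a,b}\,e_{b,a}-e_{a,a}).
\label{L}
\end{align}
Let $T_{z_m}$ be the operator that replaces $z_m$ by $z_m+p$ in a function of
$z$ and $\la$. The qKZ operators and the dynamical operators are, respectively,
\[
Z_m=K_m(z;\la)^{-1}\,T_{z_m},\qquad D_a=p\,\partial_a+L_a(z;\la).
\]

\subsection{Compatibility of the operators}\label{s:proof}

\begin{thm}[\cite{TV2}]\label{main}
For all $m=1,\dots,n$ and $a=1,\dots,N$, we have $[Z_m,D_a]=0$.
\end{thm}

Consider the $Y(\gln)$-valued function of $\la$
\[
\ell_a=\frac{e_{a,a}^2}{2}-t_a
-\sum_{b\ne a}\frac{\la_b}{\la_a-\la_b}\,(e_{a,b}\,e_{b,a}-e_{a,a}).
\]
For a $Y(\gln)$-module $M$, denote by $D_a^M$ the operator
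$p\,\partial_a+\ell_a$ on $M$-valued functions of $\la$. By \eqref{Delta} and
\eqref{eval}, the action of $-t_a$ on $V_1(z_1)\ox\dots\ox V_n(z_n)$ is given
by the two middle terms of \eqref{L}. Hence $D_a^M=D_a$ for this module.

\begin{lem}\label{flip}
Let $V$ be a Verma module and $W$ any $Y(\gln)$-module. The twisted flip
$C\colon W\ox V\to V\ox W$, $\;w\ox v\mapsto\Lambda v\ox w$, satisfies
\[
C\,D_a^{W\ox V(x)}=D_a^{V(x+p)\ox W}\,C.
\]
\end{lem}

\begin{proof}
Formulae \eqref{Delta} give
\begin{equation}\label{coproduct}
\Delta(\ell_a)=\ell_a\ox1+1\ox\ell_a
-\sum_{b\ne a}
\frac{\la_a\,e_{a,b}\ox e_{b,a}+\la_b\,e_{b,a}\ox e_{a,b}}{\la_a-\la_b}\,,
\end{equation}
because the terms $e_{a,a}\ox e_{a,a}$ coming from $e_{a,a}^2/2$ and $-t_a$
cancel, and $1+\frac{\la_b}{\la_a-\la_b}=\frac{\la_a}{\la_a-\la_b}$. Moving
$C$ past \eqref{coproduct} interchanges the first two terms, since $\ell_a$
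preserves the weights of $V(x)$ and so commutes with $\Lambda$. It also
interchanges the two terms of each numerator, since by \eqref{Lambda}
\[
C\,(\la_a\,e_{a,b}\ox e_{b,a})=(\la_b\,e_{b,a}\ox e_{a,b})\,C
\qquad\text{for all }a,b.
\]
Thus $C$ intertwines the actions of $\ell_a$ on $W\ox V(x)$ and $V(x)\ox W$.
By \eqref{Lambda} we also have $C\,\partial_a=(\partial_a-e_{a,a}\ox1)\,C$.
Therefore
\[
C\,D_a^{W\ox V(x)}=\bigl(D_a^{V(x)\ox W}-p\,e_{a,a}\ox1\bigr)\,C
=D_a^{V(x+p)\ox W}\,C,
\]
where the last equality follows from \eqref{eval}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By rationality on weight subspaces, we may take $z$ generic. Let
$M=V_1(z_1)\ox\dots\ox V_n(z_n)$. Let $M'$ be the same product with $z_m$
replaced by $z_m+p$, and let $W$ be the product with the $m$-th factor omitted.
Consider the maps
\[
M\xrightarrow{\ \ A\ \ }W\ox V_m(z_m)\xrightarrow{\ \ C\ \ }
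V_m(z_m+p)\ox W\xleftarrow{\ \ B\ \ }M'.
\]
Here $A$ moves the $m$-th factor to the right end, and $B$ moves it to the left
end, by successive isomorphisms \eqref{R}. If we identify all four spaces with
$\Vox$ by restoring the order of the factors, then $A$ is the product to the
right of $\Lambda^{(m)}$ in \eqref{K}, the map $C$ is $\Lambda^{(m)}$, and $B$
is the product in parentheses. So $K_m=B^{-1}CA$.

The maps $A$ and $B$ are isomorphisms of $Y(\gln)$-modules and do not depend on
$\la$, so they intertwine the operators $p\,\partial_a+\ell_a$. The map $C$
does too, by Lemma~\ref{flip}. Hence $K_m\,D_a^M=D_a^{M'}K_m$. Since $D_a^M$ is
$D_a$, and $D_a^{M'}$ is $D_a$ with $z_m$ replaced by $z_m+p$, we obtain
\[
Z_m\,D_a=K_m^{-1}\,D_a^{M'}\,T_{z_m}=D_a^M\,K_m^{-1}\,T_{z_m}=D_a\,Z_m.
\qedhere
\]
\end{proof}

\subsection{Other modules and other Lie algebras}

We end with two remarks on the scope of the argument. Neither is needed for
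Theorem~\ref{main}.

First, let $V$ be any $Y(\gln)$-module with a weight decomposition, and let
$V(x)$ be its pullback under $T_{a,b}(u)\mapsto T_{a,b}(u-x)$. Then $t_a$ acts
on $V(x)$ as $t_a+x\,e_{a,a}$ and preserves weights, so Lemma~\ref{flip} holds
with the same proof. Consequently, the operators $Z_m$ commute with
$p\,\partial_a+\ell_a$ on any tensor product of such modules for which
isomorphisms \eqref{R} are given. The normalization of these isomorphisms plays
no role, provided it is independent of $\la$.

Second, let $\g$ be a simple Lie algebra with root vectors normalized by
$(e_\alpha,e_{-\alpha})=1$. For $h$ in the Cartan subalgebra, Drinfeld's
generator $J(h)\in Y(\g)$ has weight zero and is sent to $J(h)+xh$ by the shift
automorphism. Its coproduct is
$J(h)\ox1+1\ox J(h)+\frac12\sum_\alpha\alpha(h)\,e_\alpha\ox e_{-\alpha}$, the
sum being over all roots \cite{D}. For a regular point $\la$ of the maximal
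torus, set
\[
\ell_h=-J(h)-\frac14\sum_{\alpha>0}\alpha(h)\,
\frac{\la^\alpha+1}{\la^\alpha-1}\,
(e_\alpha e_{-\alpha}+e_{-\alpha}e_\alpha).
\]
Up to conventions, these are the coefficients of the trigonometric Casimir
connection of \cite{TL}. In place of \eqref{coproduct} we have
\[
\Delta(\ell_h)=\ell_h\ox1+1\ox\ell_h-\sum_{\alpha>0}\alpha(h)\,
\frac{\la^\alpha\,e_\alpha\ox e_{-\alpha}+e_{-\alpha}\ox e_\alpha}
{\la^\alpha-1}\,.
\]
Let $\Lambda$ be the action of $\la$, and let $\partial_h$ be the invariant
vector field on the torus defined by $h$. The twisted flip again interchanges
the two terms of each numerator. So the proof in Section~\ref{s:proof} applies
to $p\,\partial_h+\ell_h$ as well, for finite-dimensional $Y(\g)$-modules
equipped with isomorphisms \eqref{R}.

\begin{thebibliography}{GRTV}

\bibitem[Ch]{Ch}
I.~Cherednik, \emph{Quantum Knizhnik--Zamolodchikov equations and affine root
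systems}, Comm. Math. Phys. \textbf{150} (1992), 109--136.

\bibitem[D]{D}
V.~G.~Drinfeld, \emph{Hopf algebras and the quantum Yang--Baxter equation},
Soviet Math. Dokl. \textbf{32} (1985), 254--258.

\bibitem[FR]{FR}
I.~Frenkel and N.~Reshetikhin, \emph{Quantum affine algebras and holonomic
difference equations}, Comm. Math. Phys. \textbf{146} (1992), 1--60.

\bibitem[GRTV]{GRTV}
V.~Gorbounov, R.~Rim\'anyi, V.~Tarasov and A.~Varchenko, \emph{Quantum
cohomology of the cotangent bundle of a flag variety as a Yangian Bethe
algebra}, J. Geom. Phys. \textbf{74} (2013), 56--86; arXiv:1204.5138.

\bibitem[MO]{MO}
D.~Maulik and A.~Okounkov, \emph{Quantum groups and quantum cohomology},
Ast\'erisque \textbf{408} (2019); arXiv:1211.1287.

\bibitem[MTV]{MTV}
E.~Mukhin, V.~Tarasov and A.~Varchenko, \emph{Bethe eigenvectors of higher
transfer matrices}, J. Stat. Mech. (2006), P08002.

\bibitem[Ta]{Ta}
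Y.~Takeyama, \emph{Differential equations compatible with boundary rational qKZ
equation}, arXiv:0908.2288.

\bibitem[TL]{TL}
V.~Toledano Laredo, \emph{The trigonometric Casimir connection of a simple Lie
algebra}, J. Algebra \textbf{329} (2011), 286--327; arXiv:1003.2017.

\bibitem[TV1]{TV1}
V.~Tarasov and A.~Varchenko, \emph{Duality for Knizhnik--Zamolodchikov and
dynamical equations}, Acta Appl. Math. \textbf{73} (2002), 141--154;
arXiv:math/0112005.

\bibitem[TV2]{TV2}
V.~Tarasov and A.~Varchenko, \emph{Dynamical differential equations compatible
with rational qKZ equations}, Lett. Math. Phys. \textbf{71} (2005), 101--108;
arXiv:math/0403416.

\end{thebibliography}

\end{document}
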